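\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\U}{\mathcal U}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cK}{\mathcal K}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\W}{\mathrm W}
\newcommand*{\Coinv}{\mathrm R}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\CLS}{\mathrm{CLS}}
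\newcommand*{\univ}{\mathrm u}
\newcommand*{\transpose}{\mathsf T}
\newcommand*{\hboxt}{\mathbin{\widetilde\boxtimes}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title[Twisted tensor products without universal quantum groups]
{Twisted tensor products of \(\Cst\)-algebras\\ without universal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Meyer, Roy and Woronowicz defined a tensor product of two
  \(\Cst\)-algebras twisted by quantum group coactions and a
  bicharacter.  They showed that it can be built either from a
  Heisenberg pair or from covariant representations, and that all choices
  give the same result.  We give a short proof in the same generality.
  It rests on two factorisations of one unitary and needs neither
  universal quantum groups nor the theory of quantum group
  homomorphisms.  The existence of universal lifts of bicharacters, an
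  input to the original proof, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rotation algebras, graded tensor products and reduced crossed products
are each spanned by the products of two subalgebras that commute only up
to a twist.  Meyer, Roy and Woronowicz~\cite{MRW} found a common
framework for them, which extends work of Vaes~\cite{Vaes} and of Nest and
Voigt~\cite{NV}.  The purpose of this article is to simplify the proof of
the main theorem of~\cite{MRW}.

The data are \(\Cst\)-quantum groups \(\mathbb G=(A,\Delta_A)\) and
\(\mathbb H=(B,\Delta_B)\), a bicharacter
\(\chi\in\U(\hat A\otimes\hat B)\), and continuous coactions of
\(\mathbb G\) and~\(\mathbb H\) on \(\Cst\)-algebras \(C\) and~\(D\).
Neither Haar weights nor regularity are assumed.  There are two
candidates for the twisted tensor product.  One of them,
\(C\boxtimes_\chi D\), is built from a Heisenberg pair
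\((\alpha,\beta)\) of representations of \(A\) and~\(B\).  The other,
\(C\hboxt_\chi D\), is built from faithful covariant representations
\((\varphi,U)\) of~\(C\) and \((\psi,V)\) of~\(D\); it is spanned by the
operators \((\varphi(c)\otimes1)Z(1\otimes\psi(d))Z^*\) for a
unitary~\(Z\) attached to \(U\), \(V\) and~\(\chi\).  The main theorem
says that this unitary exists, that both candidates are
\(\Cst\)-algebras, and that they are canonically isomorphic and
independent of all choices \cite[Lemma~3.20 and Theorems 4.1, 4.3
and~4.9]{MRW}.  These statements are Theorems \ref{the:Z}
and~\ref{the:main} below.

In~\cite{MRW}, the unitary~\(Z\) comes from a lift of~\(\chi\) to the
universal quantum groups of~\cite{SW2}.  This requires the existence and
the uniqueness of such lifts, proved in~\cite{Hom}; existence rests
on the analytic theorem of~\cite{Hom} that invariants are constant.  Two
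further results of~\cite{Hom} enter: the description of bicharacters by
right quantum group homomorphisms, and their invariance under the unitary
antipodes, which is proved by analytic continuation.  The later
treatments known to us also work with the universal lift.  They include
the sequel~\cite{MRW2}, the calculus of products of Heisenberg-type
pairs developed by Roy and Timmermann~\cite{RT}, and the von Neumann
algebraic theory of De Commer and Krajczok~\cite{DCK}.

We use none of these results.  The key observation is that
\begin{equation}
  \label{eq:key}
  V_{2\beta}^*U_{1\alpha}^*V_{2\beta}U_{1\alpha}
  = U_{1\bar\alpha}V_{2\bar\beta}U_{1\bar\alpha}^*V_{2\bar\beta}^*
\end{equation}
for all corepresentations \(U\) and~\(V\), every Heisenberg pair
\((\alpha,\beta)\) acting in a third leg, and every anti-Heisenberg pair
\((\bar\alpha,\bar\beta)\) acting in a fourth leg.  Each side is blind to
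the pair and the leg that occur on the other side.  So the common value
lives in the first two legs and depends on neither pair.  This is our
definition of~\(Z\).  The factorisation on the right of~\eqref{eq:key}
then shows that \(C\hboxt_\chi D\) is a \(\Cst\)-algebra, and the one on
the left identifies it with \(C\boxtimes_\chi D\).  A second, smaller
observation is that an anti-Heisenberg pair can be found without knowing
that the unitary antipodes fix~\(\chi\).

The elementary computations around these observations are adapted
from~\cite{MRW}; we carry them out in full and indicate their origin as
we go.  The closest precursor of~\eqref{eq:key} is
\cite[Proposition~3.15]{MRW}.  It shows that a Heisenberg and an
anti-Heisenberg pair combine to a commuting pair, and its proof compares
legs in the same way when \(U\) and~\(V\) are the multiplicative
unitaries.  The use of the Podle\'s condition to make a space of products
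an algebra goes back to \cite{Vaes,NV}.  Our version of that step
describes \(C\hboxt_\chi D\) through slices of a representation of
\(C\otimes D\), in analogy with the quantisation maps of Neshveyev and
Tuset~\cite{NT}.  The only facts about quantum groups that we quote in
proving the main theorem are the standard ones in Theorem~\ref{the:qg}.
They concern a single multiplicative unitary and involve neither~\(\chi\)
nor the coactions.

\section{Preliminaries}
\label{sec:prelim}

Tensor products of \(\Cst\)-algebras are minimal.  We write \(\U(E)\) for
the unitary group of the multiplier algebra \(\Mult(E)\), \(\sigma\) for
the flip, CLS for the closed linear span, and
\(S\cdot T\defeq\{st: s\in S,\ t\in T\}^\CLS\).  A \emph{morphism}
\(E\to F\) is a nondegenerate \(^*\)-homomorphism \(E\to\Mult(F)\); a
\emph{representation} on~\(\cH\) is a morphism to \(\Comp(\cH)\).
Morphisms extend to multipliers, and both this extension and tensor
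products preserve injectivity.  A tensor product of
\(^*\)-anti-automorphisms is again one, and it also extends to
multipliers.

\subsection{Crossed products of two algebras}
\label{sec:crossed}

A \emph{crossed product} of \(C\) and~\(D\) is a \(\Cst\)-algebra~\(E\)
with morphisms \(j_C\colon C\to E\) and \(j_D\colon D\to E\) such that
\(E=j_C(C)\cdot j_D(D)\).  Two of them are \emph{equivalent} if some
isomorphism intertwines these morphisms.

Let \(j_C\) and~\(j_D\) be morphisms to an arbitrary \(\Cst\)-algebra.
Then \(E\defeq j_C(C)\cdot j_D(D)\) is a crossed product \emph{as soon as
it is self-adjoint}.  Indeed, in that case \(E=j_D(D)\cdot j_C(C)\).  Hence
\(j_C(C)\cdot E=E=j_D(D)\cdot E\), and therefore \(E\cdot E=E\).

\subsection{Quantum groups and bicharacters}

A unitary \(\W^A\) on \(\cH_A\otimes\cH_A\) is \emph{multiplicative}
if \(\W^A_{23}\W^A_{12}=\W^A_{12}\W^A_{13}\W^A_{23}\), see~\cite{BS}.
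Modularity, defined in~\cite{SW1}, matters here only through the following
theorem.

\begin{theorem}[\cite{Wor,SW1,SW2}]
  \label{the:qg}
  Let \(\W^A\) be a modular multiplicative unitary over a separable Hilbert
  space \(\cH_A\neq0\).
  \begin{enumerate}
  \item The spaces \(A\defeq\{(\omega\otimes\Id)\W^A\}^\CLS\) and
    \(\hat A\defeq\{(\Id\otimes\omega)\W^A\}^\CLS\), where~\(\omega\) runs
    through \(\Bound(\cH_A)_*\), are nondegenerate \(\Cst\)-subalgebras of
    \(\Bound(\cH_A)\), and \(\W^A\in\U(\hat A\otimes A)\).
  \item Morphisms \(A\to A\otimes A\) and \(\hat A\to\hat A\otimes\hat A\)
    are defined by
    \begin{equation}
      \label{eq:comult}
      \Delta_A(a)\defeq\W^A(a\otimes1)(\W^A)^*,\qquad
      \hat\Delta_A(\hat a)\defeq
      \sigma\bigl((\W^A)^*(1\otimes\hat a)\W^A\bigr).
    \end{equation}
  \item There are involutive \(^*\)-anti-automorphisms \(\Coinv_A\) of~\(A\)
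    and \(\Coinv_{\hat A}\) of~\(\hat A\), the unitary antipodes, with
    \begin{equation}
      \label{eq:antipode}
      \hat\Delta_A\Coinv_{\hat A}
      =\sigma(\Coinv_{\hat A}\otimes\Coinv_{\hat A})\hat\Delta_A,\qquad
      (\Coinv_{\hat A}\otimes\Coinv_A)\W^A=\W^A.
    \end{equation}
  \end{enumerate}
\end{theorem}

For the last identity, see \cite[Lemma~40]{SW2}.  A pair
\(\mathbb G=(A,\Delta_A)\) arising in this way is a
\emph{\(\Cst\)-quantum group}.  From now on we fix~\(\mathbb G\), a second
\(\Cst\)-quantum group \(\mathbb H=(B,\Delta_B)\) coming from \(\W^B\) on
\(\cH_B\otimes\cH_B\), and a \emph{bicharacter}~\(\chi\).  This means that
\(\chi\in\U(\hat A\otimes\hat B)\) and
\begin{equation}
  \label{eq:bichar}
  (\hat\Delta_A\otimes\Id)\chi=\chi_{23}\chi_{13},\qquad
  (\Id\otimes\hat\Delta_B)\chi=\chi_{12}\chi_{13}.
\end{equation}
View~\(\chi\) as an operator on \(\cH_A\otimes\cH_B\).  After
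inserting~\eqref{eq:comult} and undoing the flips, these conditions read
\begin{equation}
  \label{eq:bichar_op}
  \chi_{23}\W^A_{12}\chi_{23}^*=\W^A_{12}\chi_{13},\qquad
  \chi_{13}\W^B_{23}=\W^B_{23}\chi_{13}\chi_{12}.
\end{equation}

\subsection{Coactions and covariant representations}

A \emph{continuous coaction} of~\(\mathbb G\) on~\(C\) is an injective
morphism \(\gamma\colon C\to C\otimes A\) with
\((\gamma\otimes\Id)\gamma=(\Id\otimes\Delta_A)\gamma\) and the
\emph{Podle\'s condition} \(\gamma(C)\cdot(1\otimes A)=C\otimes A\).
If~\(\theta\) is a representation of~\(C\) and~\(\pi\) one of~\(A\)
on~\(\cL\), then \(\Comp(\cL)=\pi(A)\cdot\Comp(\cL)\), so the Podle\'s
condition gives
\begin{equation}
  \label{eq:Podles}
  (\theta\otimes\pi)\gamma(C)\cdot(1\otimes\Comp(\cL))
  =\theta(C)\otimes\Comp(\cL).
\end{equation}

A \emph{corepresentation} of~\(\mathbb G\) in a \(\Cst\)-algebra~\(E\) is
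an element \(U\in\U(E\otimes A)\) with
\((\Id\otimes\Delta_A)U=U_{12}U_{13}\).  For instance, \(\W^A\) is one
in~\(\hat A\).  A \emph{covariant representation} \((\varphi,U)\) of
\((C,\gamma)\) on~\(\cH\) consists of a representation~\(\varphi\) of~\(C\)
on~\(\cH\) and a corepresentation~\(U\) in \(\Comp(\cH)\) with
\[
(\varphi\otimes\Id)\gamma(c)=U(\varphi(c)\otimes1)U^*
\qquad\text{for all }c\in C.
\]
It is \emph{faithful} if~\(\varphi\) is injective.

\begin{example}[compare {\cite[Example~4.5]{MRW}}]
  \label{exa:covariant}
  Faithful covariant representations exist.  Starting with a faithful
  representation \(\varphi_0\) of~\(C\) on~\(\cH_0\), take
  \(\cH\defeq\cH_0\otimes\cH_A\),
  \(\varphi\defeq(\varphi_0\otimes\Id)\gamma\) and \(U\defeq\W^A_{23}\).
  Then~\(\varphi\) is injective, and~\eqref{eq:comult} gives
  \((\varphi\otimes\Id)\gamma(c)=(\varphi_0\otimes\Delta_A)\gamma(c)
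  =U(\varphi(c)\otimes1)U^*\).
\end{example}

\section{Heisenberg pairs and commutators of corepresentations}
\label{sec:pairs}

In this section we show that both kinds of pairs exist, and we
construct~\(Z\) by comparing them.  Let \(\alpha\) and~\(\beta\) be
representations of \(A\) and~\(B\) on one Hilbert space \(\cL\neq0\).  For
\(U\in\U(E\otimes A)\) and \(V\in\U(F\otimes B)\), put
\[
U_{1\alpha}\defeq((\Id\otimes\alpha)U)_{13},\quad
V_{2\beta}\defeq((\Id\otimes\beta)V)_{23}
\qquad\text{in }\U(E\otimes F\otimes\Comp(\cL)).
\]

\begin{definition}[{\cite[Definition~3.1]{MRW}}]
  The pair \((\alpha,\beta)\) is a \emph{Heisenberg pair} for~\(\chi\) if
  \begin{equation}
    \label{eq:Heis}
    \W^A_{1\alpha}\W^B_{2\beta}=\W^B_{2\beta}\W^A_{1\alpha}\chi_{12}.
  \end{equation}
  A pair \((\bar\alpha,\bar\beta)\) of the same type is an
  \emph{anti-Heisenberg pair} for~\(\chi\) if
  \begin{equation}
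    \label{eq:antiHeis}
    \W^B_{2\bar\beta}\W^A_{1\bar\alpha}
    =\chi_{12}\W^A_{1\bar\alpha}\W^B_{2\bar\beta}.
  \end{equation}
\end{definition}

The bars are only labels; the two pairs need not be related.

\begin{lemma}
  \label{lem:exist}
  Every bicharacter has a Heisenberg pair and an anti-Heisenberg pair.
\end{lemma}

The constructions are those of \cite[Lemmas 3.13 and~3.10]{MRW}, except
that we apply the antipodes to~\(\chi\) beforehand.

\begin{proof}
  Put \(\alpha(a)\defeq\chi(a\otimes1)\chi^*\) and
  \(\beta(b)\defeq1\otimes b\) on \(\cH_A\otimes\cH_B\).  The first
  equation in~\eqref{eq:bichar_op} says that
  \(\W^A_{1\alpha}=\W^A_{13}\chi_{14}\), and the second one gives
  \[
  \W^A_{1\alpha}\W^B_{2\beta}
  =\W^A_{13}\chi_{14}\W^B_{24}
  =\W^B_{24}\W^A_{13}\chi_{14}\chi_{12}
  =\W^B_{2\beta}\W^A_{1\alpha}\chi_{12}.
  \]
  So \((\alpha,\beta)\) is a Heisenberg pair.

  Now let \(\chi'\defeq(\Coinv_{\hat A}\otimes\Coinv_{\hat B})\chi\).  The
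  antipodes reverse both products and coproducts, so
  \[
  (\hat\Delta_A\otimes\Id)\chi'=\sigma_{12}(\chi'_{13}\chi'_{23}),\qquad
  (\Id\otimes\hat\Delta_B)\chi'=\sigma_{23}(\chi'_{13}\chi'_{12}).
  \]
  This is~\eqref{eq:bichar} for~\(\chi'\).  By the first paragraph,
  \(\chi'\) has a Heisenberg pair \((\alpha',\beta')\).
  Let~\(\transpose\) be transposition in an orthonormal basis of its Hilbert
  space, and define representations
  \(\bar\alpha(a)\defeq\alpha'(\Coinv_A(a))^\transpose\) and
  \(\bar\beta(b)\defeq\beta'(\Coinv_B(b))^\transpose\).
  By~\eqref{eq:antipode}, the anti-automorphism
  \(\Coinv_{\hat A}\otimes\Coinv_{\hat B}\otimes\transpose\) sends
  \(\W^A_{1\alpha'}\), \(\W^B_{2\beta'}\) and~\(\chi'_{12}\) to
  \(\W^A_{1\bar\alpha}\), \(\W^B_{2\bar\beta}\) and~\(\chi_{12}\).  Hence
  it turns~\eqref{eq:Heis} for \(\alpha',\beta',\chi'\)
  into~\eqref{eq:antiHeis}.
\end{proof}

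\begin{theorem}
  \label{the:Z}
  Let \(U\in\U(E\otimes A)\) and \(V\in\U(F\otimes B)\) be
  corepresentations.  There is \(Z\in\U(E\otimes F)\) such that
  \begin{alignat}{2}
    \label{eq:Z_Heis}
    U_{1\alpha}V_{2\beta}Z_{12}&=V_{2\beta}U_{1\alpha}
    &\qquad&\text{for all Heisenberg pairs }(\alpha,\beta),\\
    \label{eq:Z_anti}
    U_{1\bar\alpha}V_{2\bar\beta}&=Z_{12}V_{2\bar\beta}U_{1\bar\alpha}
    &&\text{for all anti-Heisenberg pairs }(\bar\alpha,\bar\beta).
  \end{alignat}
  Either equation, for a single pair, determines~\(Z\).
\end{theorem}

\begin{proof}
  The last claim is obvious.  Take a Heisenberg pair \((\alpha,\beta)\)
  on~\(\cL\) and an anti-Heisenberg pair \((\bar\alpha,\bar\beta)\)
  on~\(\cL'\), and let them act in the third and fourth leg of
  \(E\otimes F\otimes\Comp(\cL)\otimes\Comp(\cL')\).  Put
  \(\mu\defeq(\alpha\otimes\bar\alpha)\Delta_A\) and
  \(\nu\defeq(\beta\otimes\bar\beta)\Delta_B\).  Then
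  \(U_{1\mu}=U_{1\alpha}U_{1\bar\alpha}\) and
  \(V_{2\nu}=V_{2\beta}V_{2\bar\beta}\).  Factors without a common leg
  commute, so
  \begin{equation}
    \label{eq:products}
    \begin{aligned}
      U_{1\mu}V_{2\nu}
      &=(U_{1\alpha}V_{2\beta})(U_{1\bar\alpha}V_{2\bar\beta}),\\
      V_{2\nu}U_{1\mu}
      &=(V_{2\beta}U_{1\alpha})(V_{2\bar\beta}U_{1\bar\alpha}).
    \end{aligned}
  \end{equation}

  We use~\eqref{eq:products} twice.  For the corepresentations \(\W^A\)
  and~\(\W^B\), both right hand sides equal
  \(\W^B_{2\beta}\W^A_{1\alpha}\chi_{12}\W^A_{1\bar\alpha}\W^B_{2\bar\beta}\)
  by \eqref{eq:Heis} and~\eqref{eq:antiHeis}.  So \(\W^A_{1\mu}\) commutes
  with~\(\W^B_{2\nu}\).  Slicing the first two legs shows that \(\mu(A)\)
  commutes with \(\nu(B)\).

  Hence the left hand sides in~\eqref{eq:products} agree for \emph{all}
  \(U\) and~\(V\).  Equating the right hand sides gives~\eqref{eq:key}:
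  \[
  (U_{1\alpha}V_{2\beta})^*\,V_{2\beta}U_{1\alpha}
  =U_{1\bar\alpha}V_{2\bar\beta}\,(V_{2\bar\beta}U_{1\bar\alpha})^*.
  \]
  Here the left hand side has trivial fourth leg and the right hand side
  has trivial third leg.  Slicing the fourth leg with a vector state shows
  that the common value is~\(Z_{12}\) for some
  \(Z\in\Mult(E\otimes F)\), which is then unitary.  The left hand side does
  not involve \((\bar\alpha,\bar\beta)\) and the right hand side does not
  involve \((\alpha,\beta)\).  Since both kinds of pairs exist by
  Lemma~\ref{lem:exist}, one and the same~\(Z\) works for all of them.
\end{proof}

\section{The two constructions of the twisted tensor product}
\label{sec:main}

Let \(\gamma\colon C\to C\otimes A\) and \(\delta\colon D\to D\otimes B\)
be continuous coactions.  A Heisenberg pair \((\alpha,\beta)\) on~\(\cL\)
gives morphisms from \(C\) and~\(D\) to \(C\otimes D\otimes\Comp(\cL)\),
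\[
\iota_C(c)\defeq((\Id\otimes\alpha)\gamma(c))_{13},\qquad
\iota_D(d)\defeq((\Id\otimes\beta)\delta(d))_{23}.
\]
Covariant representations \((\varphi,U)\) of \((C,\gamma)\) on~\(\cH\) and
\((\psi,V)\) of \((D,\delta)\) on~\(\cK\) give a unitary~\(Z\) on
\(\cH\otimes\cK\) by Theorem~\ref{the:Z}, and hence representations
\[
\varphi_1(c)\defeq\varphi(c)\otimes1,\qquad
\tilde\psi_2(d)\defeq Z(1\otimes\psi(d))Z^*.
\]
Define the closed subspaces
\[
C\boxtimes_\chi D\defeq\iota_C(C)\cdot\iota_D(D),\qquad
C\hboxt_\chi D\defeq\varphi_1(C)\cdot\tilde\psi_2(D).
\]

\begin{theorem}[Meyer--Roy--Woronowicz]
  \label{the:main}
  Let \((\alpha,\beta)\) be any Heisenberg pair, and let \((\varphi,U)\)
  and \((\psi,V)\) be any faithful covariant representations.
  \begin{enumerate}
  \item Both \((C\hboxt_\chi D,\varphi_1,\tilde\psi_2)\) and
    \((C\boxtimes_\chi D,\iota_C,\iota_D)\) are crossed products of \(C\)
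    and~\(D\).
  \item Exactly one representation~\(\rho\) of \(C\boxtimes_\chi D\) on
    \(\cH\otimes\cK\) satisfies \(\rho\circ\iota_C=\varphi_1\) and
    \(\rho\circ\iota_D=\tilde\psi_2\).  It is faithful, and its image is
    \(C\hboxt_\chi D\).
  \item Up to equivalence, these crossed products depend neither on the
    Heisenberg pair nor on the faithful covariant representations.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We first use~\eqref{eq:Z_anti}.  Choose an anti-Heisenberg pair
  \((\bar\alpha,\bar\beta)\) on~\(\cL'\), abbreviate
  \(\Comp\defeq\Comp(\cL')\), and represent \(C\otimes D\) on
  \(\cH\otimes\cK\otimes\cL'\) by
  \[
  \kappa(x)\defeq Y\bigl((\varphi\otimes\psi)(x)\otimes1\bigr)Y^*,\qquad
  Y\defeq U_{1\bar\alpha}V_{2\bar\beta}
  =Z_{12}V_{2\bar\beta}U_{1\bar\alpha}.
  \]
  Since \(V_{2\bar\beta}\) commutes with \(\varphi(c)_1\) and
  \(U_{1\bar\alpha}\) with \(\psi(d)_2\), the two expressions for~\(Y\) and
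  covariance give
  \begin{align*}
    \kappa(c\otimes1)&=U_{1\bar\alpha}\varphi(c)_1U_{1\bar\alpha}^*
    =(\varphi_1\otimes\bar\alpha)\gamma(c),\\
    \kappa(1\otimes d)
    &=Z_{12}V_{2\bar\beta}\psi(d)_2V_{2\bar\beta}^*Z_{12}^*
    =(\tilde\psi_2\otimes\bar\beta)\delta(d).
  \end{align*}
  Therefore,
  \begin{equation}
    \label{eq:absorb}
    \begin{aligned}
      \kappa(C\otimes D)\cdot(1\otimes\Comp)
      &=\kappa(C\otimes1)\cdot(1\otimes\Comp)\cdot(\tilde\psi_2(D)\otimes1)\\
      &=(\varphi_1(C)\otimes\Comp)\cdot(\tilde\psi_2(D)\otimes1);
    \end{aligned}
  \end{equation}
  the first step is~\eqref{eq:Podles} for~\(\delta\), and the second
  is~\eqref{eq:Podles} for~\(\gamma\).  Slice the last leg with the vector
  functionals \(\omega_{\xi,\eta}(k)\defeq\langle\xi,k\eta\rangle\).  On the
  left, a factor \(1\otimes k\) only replaces \(\eta\) by~\(k\eta\).  So
  \begin{equation}
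    \label{eq:slices}
    \bigl\{(\Id\otimes\omega_{\xi,\eta})\kappa(x):
    x\in C\otimes D,\ \xi,\eta\in\cL'\bigr\}^\CLS=C\hboxt_\chi D.
  \end{equation}
  The adjoint of \((\Id\otimes\omega_{\xi,\eta})\kappa(x)\) is
  \((\Id\otimes\omega_{\eta,\xi})\kappa(x^*)\).  Thus \(C\hboxt_\chi D\) is
  self-adjoint, and so it is a crossed product by Section~\ref{sec:crossed}.

  Next we use~\eqref{eq:Z_Heis}.  Let
  \(X\defeq U_{1\alpha}V_{2\beta}=V_{2\beta}U_{1\alpha}Z_{12}^*\).  As
  before, the two expressions for~\(X\) and covariance give
  \begin{align*}
    X(\varphi_1(c)\otimes1)X^*&=U_{1\alpha}\varphi(c)_1U_{1\alpha}^*
    =(\varphi\otimes\psi\otimes\Id)\iota_C(c),\\
    X(\tilde\psi_2(d)\otimes1)X^*&=V_{2\beta}\psi(d)_2V_{2\beta}^*
    =(\varphi\otimes\psi\otimes\Id)\iota_D(d).
  \end{align*}
  Hence the \(^*\)-homomorphism
  \(\Phi(x)\defeq X^*(\varphi\otimes\psi\otimes\Id)(x)X\) on
  \(\Mult(C\otimes D\otimes\Comp(\cL))\) satisfies
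  \begin{equation}
    \label{eq:Phi}
    \Phi(\iota_C(c))=\varphi_1(c)\otimes1,\qquad
    \Phi(\iota_D(d))=\tilde\psi_2(d)\otimes1.
  \end{equation}
  It is isometric because \(\varphi\) and~\(\psi\) are faithful.  So it maps
  \(C\boxtimes_\chi D\) onto \((C\hboxt_\chi D)\otimes1\), and
  \(C\boxtimes_\chi D\) is self-adjoint as well.  This proves~(1).

  The formula \(\rho(x)\otimes1\defeq\Phi(x)\) defines an isomorphism
  from \(C\boxtimes_\chi D\) onto \(C\hboxt_\chi D\).  It is a
  nondegenerate representation because \(\varphi_1\) and~\(\tilde\psi_2\)
  are, and~\eqref{eq:Phi} gives \(\rho\circ\iota_C=\varphi_1\) and
  \(\rho\circ\iota_D=\tilde\psi_2\).  These conditions prescribe~\(\rho\) on
  the products \(\iota_C(c)\iota_D(d)\), so it is unique.  This proves~(2).

  By~(2), each crossed product of one kind is equivalent to each crossed
  product of the other kind.  Both kinds exist by Lemma~\ref{lem:exist} and
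  Example~\ref{exa:covariant}, so all of them are equivalent.  This
  proves~(3).
\end{proof}

The conjugation by~\(X\) is that of \cite[Lemma~4.8]{MRW},
and~\eqref{eq:absorb} adapts the proof of \cite[Lemma~3.18]{MRW}.

\begin{remark}
  The latter lemma is stated for closed subspaces \(C_0\subseteq C\) and
  \(D_0\subseteq D\) with \(\gamma(C_0)\cdot(1\otimes A)=C_0\otimes A\) and
  \(\delta(D_0)\cdot(1\otimes B)=D_0\otimes B\).  Our argument covers these
  too.  Carry out~\eqref{eq:absorb} for the commuting spaces
  \(\kappa(C_0\otimes1)\) and \(\kappa(1\otimes D_0)\) in both orders and
  slice.  This gives \(\varphi_1(C_0)\cdot\tilde\psi_2(D_0)
  =\tilde\psi_2(D_0)\cdot\varphi_1(C_0)\), and then
  \(\iota_C(C_0)\cdot\iota_D(D_0)=\iota_D(D_0)\cdot\iota_C(C_0)\)
  by~\eqref{eq:Phi}.
\end{remark}

\section{Application to universal bicharacters}
\label{sec:lift}

The proof of the main theorem is complete.  We end by deducing the
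existence of the lift of~\(\chi\) from Theorem~\ref{the:Z}.  This result
is due to~\cite{Hom}; the multiplicative unitary had been lifted earlier by
Kustermans~\cite{Kus} in the presence of Haar weights.

By~\cite{SW2}, there are a \(\Cst\)-algebra \(\hat A^\univ\) and a
corepresentation \(U\in\U(\hat A^\univ\otimes A)\) such that every
corepresentation of~\(\mathbb G\) is \((f\otimes\Id)U\) for a unique
morphism~\(f\).  The comultiplication \(\hat\Delta^\univ_A\) and the
reducing morphism \(\Lambda_{\hat A}\colon\hat A^\univ\to\hat A\) satisfy
\((\hat\Delta^\univ_A\otimes\Id)U=U_{23}U_{13}\) and
\((\Lambda_{\hat A}\otimes\Id)U=\W^A\).  Let
\(V\in\U(\hat B^\univ\otimes B)\) be the corresponding corepresentation
of~\(\mathbb H\), and let~\(Z\) be the unitary attached to \(U\) and~\(V\) by
Theorem~\ref{the:Z}.

\begin{corollary}
  The unitary \(\chi^\univ\defeq Z^*\in\U(\hat A^\univ\otimes\hat B^\univ)\)
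  is a bicharacter with
  \((\Lambda_{\hat A}\otimes\Lambda_{\hat B})\chi^\univ=\chi\).
\end{corollary}

\begin{proof}
  Fix a Heisenberg pair.  By~\eqref{eq:Z_Heis},
  \begin{equation}
    \label{eq:univ}
    U_{1\alpha}V_{2\beta}=V_{2\beta}U_{1\alpha}\chi^\univ_{12}.
  \end{equation}
  Applying the reducing morphisms and comparing with~\eqref{eq:Heis} gives
  \((\Lambda_{\hat A}\otimes\Lambda_{\hat B})\chi^\univ=\chi\).  With the
  pair acting in the fourth leg, repeated use of~\eqref{eq:univ} gives
  \begin{align*}
    U_{2\alpha}U_{1\alpha}V_{3\beta}
    &=V_{3\beta}U_{2\alpha}U_{1\alpha}\,\chi^\univ_{23}\chi^\univ_{13},\\
    U_{1\alpha}V_{3\beta}V_{2\beta}
    &=V_{3\beta}V_{2\beta}U_{1\alpha}\,\chi^\univ_{12}\chi^\univ_{13}.
  \end{align*}
  Compare these with the images of~\eqref{eq:univ} under
  \(\hat\Delta^\univ_A\otimes\Id\otimes\Id\) and
  \(\Id\otimes\hat\Delta^\univ_B\otimes\Id\).  This yields the two
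  equations~\eqref{eq:bichar} for~\(\chi^\univ\).
\end{proof}

Applying morphisms \(f\) and~\(g\) to the first two legs
of~\eqref{eq:univ} shows that the unitary attached to \((f\otimes\Id)U\)
and \((g\otimes\Id)V\) is \((f\otimes g)(\chi^\univ)^*\).  So we also
recover the formula by which it is constructed in~\cite{MRW}.

\end{document}
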